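\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cd}{\mathbf{cd}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\sd}{\mathcal{O}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title[$f$-vectors of flag spheres and order complexes]{Recognizing the $f$-vectors of flag spheres and Gorenstein* order complexes is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that, in every fixed odd dimension $k\geq 7$, it is NP-hard to recognize the $f$-vectors of flag homology spheres, of boundaries of flag simplicial polytopes, and of Gorenstein* order complexes. We also show that in every dimension $k\geq 6$ some flag sphere has a $\gamma$-vector which is not the $\dd$-vector of a Gorenstein* poset of the corresponding rank. This disproves an equality asked about by Murai and Nevo. The main tool is a sharp decomposition theorem for flag spheres with many edges.
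\end{abstract}

\section{Introduction}

The $g$-theorem characterizes the $f$-vectors of simplicial polytopes by conditions that can be tested in polynomial time \cite{Nevo}. A basic problem is to find such a characterization for flag spheres, or for the subclass of Gorenstein* order complexes. Murai and Nevo \cite{MN2} solved it for order complexes of dimensions $3$ and $4$. For flag spheres, dimension $4$ is settled in \cite{Gal,MN2}, and dimension $3$ is settled, apart from finitely many vectors, in \cite{AH1,DO,Gal}. All these characterizations can be tested in polynomial time. In this paper we show that no such characterization exists in dimension $7$, unless $\mathrm P=\mathrm{NP}$.

We begin with the definitions. A \emph{homology sphere} is a simplicial complex that is Gorenstein* over some field. A complex is \emph{flag} if its faces are the cliques of its graph. Let $k\in\{2m-1,2m\}$. The \emph{$\gamma$-vector} of a homology $k$-sphere $\Delta$ is defined from its $h$-vector by
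$$\sum_{i=0}^{k+1}h_ix^i=\sum_{i=0}^m\gamma_ix^i(1+x)^{k+1-2i}.$$
A graded poset $P$ of rank $k+2$ is \emph{Gorenstein*} if the order complex $\sd(P)$ of $P-\{\hat0,\hat1\}$ is a homology sphere. Its flag $h$-vector is encoded by the $\cd$-index $\Phi_P(\cc,\dd)$ \cite{BK}, whose coefficients are non-negative integers \cite{Karu,St1}. The \emph{$\dd$-vector} of $P$ is defined by $\Phi_P(1,\dd)=\sum_{i=0}^m\delta_i\dd^i$, and $\gamma_i(\sd(P))=2^i\delta_i$. We record these vectors in the monic polynomials
$$G_\Delta(u)=\sum_{i=0}^m\gamma_iu^{m-i},\qquad G_P(u)=\sum_{i=0}^m\delta_iu^{m-i}.$$
For fixed $k$, they carry the same information as the $f$-vectors of $\Delta$ and $\sd(P)$. Our main result is the following.

\begin{theorem}\label{thm:hard}
Fix an odd integer $k\geq7$. For each of the following classes, it is NP-hard to decide whether a vector, written in binary, is the $f$-vector of a $k$-dimensional member of the class:
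\begin{itemize}
\item[(a)] flag homology spheres;
\item[(b)] flag boundary complexes of simplicial polytopes;
\item[(c)] order complexes of Gorenstein* posets.
\end{itemize}
\end{theorem}

Nevo \cite{Nevo} proposed computational complexity as a measure for sets of face vectors. In connection with $\cd$-indices of rank $5$, he also pointed to the NP-complete quadratic equations of Manders and Adleman \cite{MA}. We obtain Theorem \ref{thm:hard} by finding these equations in the $f$-vectors.

\begin{theorem}\label{thm:exact}
For every $m\geq4$ there is an integer $K$ with the following property. Let $\beta,\kappa,L,N$ be positive integers with
$$L\geq K(\beta+\kappa)^3,\qquad N\geq L^K,\qquad L\equiv N\equiv\beta+\kappa\pmod 2.$$
Put $w=u+N$, $p=u+N+L$ and
$$H=p^2(w^2+u-\kappa)+2(u-1)pw+(2u+\beta)p+u^2-u+1.$$
Then the following conditions are equivalent.
\begin{itemize}
\item[(i)] There are integers $x$ and $y\geq1$ with $x^2+\beta y=\kappa$.
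\item[(ii)] $w^{m-4}H=G_\Delta$ for a flag homology $(2m-1)$-sphere $\Delta$.
\item[(iii)] $w^{m-4}H=G_P$ for a Gorenstein* poset $P$ of rank $2m+1$.
\end{itemize}
If they hold, then $\Delta$ can be chosen to be polytopal.
\end{theorem}

Let $\Lambda_k$ be the set of $\gamma$-vectors of flag homology $k$-spheres, and $\mathcal D_k$ the set of $\dd$-vectors of Gorenstein* posets of rank $k+2$. Murai and Nevo proved $\Lambda_4=\mathcal D_4$ and asked whether $\Lambda_k=\mathcal D_k$ for all $k$ \cite[Question 5.3]{MN2}. The answer is no.

\begin{theorem}\label{thm:differ}
$\Lambda_k\not\subseteq\mathcal D_k$ for every $k\geq6$.
\end{theorem}

They also asked whether at least $\mathcal D_k\subseteq\Lambda_k$. We do not decide this.

Adamaszek and Hladk\'y \cite{AH2} showed that, for large $n$, a flag homology $(2m-1)$-sphere with $n$ vertices has at most $\frac{m-1}{2m}n^2+n$ edges, the maximizer being a join of $m$ cycles. To prove Theorem \ref{thm:exact} we need to know what happens below this maximum.

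\begin{theorem}\label{thm:gap}
Fix integers $m\geq2$ and $r\geq0$, and fix $\varepsilon>0$. If $n$ is large enough, then every flag homology $(2m-1)$-sphere with $n$ vertices and at least
$$\frac{m-1}{2m}n^2+n-(r+1-\varepsilon)\frac nm$$
edges is a join of at least $m-r$ flag homology spheres of positive odd dimension.
\end{theorem}

The coefficient $r+1$ is sharp for $r\leq m-2$. The case $m=2$, $r=0$ is known in a more precise form \cite{AH1}, and Zheng \cite{Zheng} proved a related result on facet numbers for $m\leq3$, $r=0$.

Outline of the paper: in Section \ref{sec:pattern} we construct spheres from data that we call patterns; Theorem \ref{thm:gap} is proved in Section \ref{sec:dense}; Theorem \ref{thm:exact} is proved for flag spheres in Section \ref{sec:flag} and for posets in Section \ref{sec:poset}; Section \ref{sec:main} contains the proofs of Theorems \ref{thm:hard} and \ref{thm:differ}; open questions are listed in Section \ref{sec:Q}.

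\section{Patterns}\label{sec:pattern}

We use the following standard facts \cite{Gal}. The polynomial $\sum\gamma_ix^i$ is multiplicative under joins, and a cycle of length $c+4$ has $G=u+c$. Subdividing an edge $E$ preserves flagness and polytopality, and the resulting sphere $\Delta'$ satisfies
\begin{equation}\label{eq:sub}
G_{\Delta'}=G_\Delta+G_{\lk_\Delta(E)}.
\end{equation}
In dimension $2m-1$ we have
\begin{equation}\label{eq:gamma}
\gamma_1=f_0-4m,\qquad \gamma_2=f_1-(4m-3)f_0+8m(m-1).
\end{equation}
The \emph{defect} of a polynomial $u^m+g_1u^{m-1}+g_2u^{m-2}+\cdots$ is $D=\frac{m-1}{2m}g_1^2-g_2$. It does not change when the variable is translated. By \eqref{eq:gamma}, the defect of $G_\Delta$ is $\frac{m-1}{2m}f_0^2+f_0-f_1$ if $\dim\Delta=2m-1$.

\begin{definition}
A \emph{pattern} $\UU$ consists of disjoint finite sets $U_1,\dots,U_4$ and subsets $A_j\subseteq U_j$, $B_j\subseteq U_{j+1}$ for $j=1,2,3$. We put $A_4=B_0=\emptyset$. A set $J\subseteq\bigcup U_j$ is \emph{admissible} if it has at most one element in each $U_j$ and meets both $A_j$ and $B_j$ for no $j$. Let $\nu(J)$ be the number of $j\leq3$ with $J\cap(U_j\cup U_{j+1})=\emptyset$, and define
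$$G_\UU=\sum_{J\text{ admissible}}u^{4-|J|}(1+u^{-1})^{\nu(J)}.$$
\end{definition}

Write $c_j=|U_j|$, $W_j=u+c_j$, $e_j=|A_j||B_j|$, $o_j=|B_{j-1}\cap A_j|$ and
$$\chi_2=|A_1|o_2|B_2|,\qquad \chi_3=|A_2|o_3|B_3|,\qquad \chi=|A_1|o_2o_3|B_3|.$$
Inclusion-exclusion gives
\begin{equation}\label{eq:GU}
\begin{split}
G_\UU={}&W_1W_2W_3W_4+(u-e_1)W_3W_4+(u-e_2)W_1W_4+(u-e_3)W_1W_2\\
&+(u-e_1)(u-e_3)+(u+\chi_2)W_4+(u+\chi_3)W_1+u-\chi.
\end{split}
\end{equation}

We realize $G_\UU$ by subdividing a cross polytope, in the spirit of Aisbett and Volodin \cite{AV}. Take the join of four squares, the $j$th having the vertices $a_j,b_j,\bar a_j,\bar b_j$ in cyclic order. For $j=1,2,3$, subdivide the edge $\{a_j,b_{j+1}\}$ by a vertex $z_j$, and call the result $\Delta_0$. Then insert each $v\in U_j$ as a subdividing vertex into an edge of the $j$th square, chosen so that it contains $a_j$ exactly when $v\in A_j$, and contains $b_j$ exactly when $v\in B_{j-1}$. We obtain a flag polytopal $7$-sphere $\Delta(\UU)$.

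Its graph is as follows. The $j$th square has become an induced cycle $C_j$. The vertices $z_1,z_2,z_3$ are pairwise adjacent. The neighbors of $z_j$ on $C_j$ form a path with inner vertices $A_j\cup\{a_j\}$, its neighbors on $C_{j+1}$ form a path with inner vertices $B_j\cup\{b_{j+1}\}$, and it is adjacent to the whole of the other two cycles. The non-adjacent pairs from different cycles are those in the sets $(A_j\cup\{a_j\})\times(B_j\cup\{b_{j+1}\})$.

\begin{proposition}\label{prop:sphere}
$G_{\Delta(\UU)}=G_\UU$.
\end{proposition}

\begin{proof}
No face of $\Delta_0$ contains two edges of one square. So repeated use of \eqref{eq:sub} gives $G_{\Delta(\UU)}=\sum_JG_{\lk_{\Delta_0}(E_J)}$. Here $E_J$ is the union of the edges carrying the elements of $J$, and the sum is over the sets $J$ which have at most one element in each $U_j$ and for which $E_J$ is a face. These are the admissible sets. Now $\Delta_0$ is the join of two $0$-spheres and the three pentagons $a_j,z_j,b_{j+1},\bar a_j,\bar b_{j+1}$. Hence the link of $E_J$ is a join of $\nu(J)$ pentagons and some $0$-spheres, of dimension $7-2|J|$.
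\end{proof}

Whenever $L$ and $N$ appear, implied constants depend only on $m$, and $K$ is large compared with them. In the rest of this section we use the notation of Theorem \ref{thm:exact}. Substituting $u=w-N$ and $p=w+L$, we find $H=w^4+q_1w^3+q_2w^2+q_3w+q_4$ with
\begin{equation}\label{eq:H}
q_1=2L+3,\quad q_2=L^2+4L+1-\kappa-3N,\quad q_3=-(4L+4)N+O(L^2).
\end{equation}
The parity conditions give $H\equiv u^4+u^3+(\beta+1)(u^2+u)+1\pmod2$. This is irreducible over $\mathbb F_2$ for both parities of $\beta$, so \emph{$H$ is irreducible over $\QQ$}.

For $d\in\ZZ^4$ put $\omega(d)=\sum_{i<j}d_id_j$ and $\ell(d)=2d_1+d_2+d_3+2d_4$.

\begin{lemma}\label{lem:rigid}
If $\sum d_j=2L$, $\ell(d)\geq4L$ and $q_2\leq\omega(d)+\ell(d)+3-3N$, then $\ell(d)=4L$. That is, $d_1+d_4=2L$ and $d_2+d_3=0$.
\end{lemma}

\begin{proof}
Let $\theta=\ell(d)-4L\geq0$, so that $d_1+d_4=2L+\theta$ and $d_2+d_3=-\theta$. Then
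$$\omega(d)\leq\tfrac14(2L+\theta)^2+\tfrac14\theta^2-\theta(2L+\theta)\leq L^2-L\theta.$$
By \eqref{eq:H}, $(L-1)\theta\leq\kappa+2$. Hence $\theta=0$.
\end{proof}

We will use the following observation several times.
\begin{itemize}
\item[($*$)] If a non-zero integer polynomial in independent variables $u,w,\dots$ vanishes when we substitute $w=u+N$, then it has a coefficient of absolute value at least $N$.
\end{itemize}
Indeed, it is a multiple of $w-u-N$, so its homogeneous part of lowest degree is divisible by $N$.

\begin{lemma}\label{lem:decode}
Condition (i) of Theorem \ref{thm:exact} holds if and only if there is a pattern $\UU$ with $c_1+c_4=2N+2L$, $c_2+c_3=2N$ and $G_\UU=H$.
\end{lemma}

\begin{proof}
For a pattern with these sums, write $W_1=p+s$, $W_4=p-s$, $W_2=w+x$ and $W_3=w-x$. Using \eqref{eq:GU}, regard $\phi=G_\UU-H$ as a polynomial in three independent variables $u,w,p$. It has degree at most $2$, and its quadratic part is
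$$-s^2w^2+(\kappa-x^2-e_2)p^2+(2-e_1-e_3)pw.$$
If $s=0$, then its remaining part is
$$(2-e_1-e_3)u+\big(x(e_1-e_3)+\chi_2+\chi_3-\beta\big)p+e_1e_3-\chi-1.$$

(Necessity). Given $x$ and $y$, take $s=0$, $|A_2|=y$, $|B_2|=\beta$, and singletons $A_1,B_1,A_3,B_3$ with $o_2=1$ and $o_3=0$. Then $\phi=0$.

(Sufficiency). Suppose $\phi(u,u+N,u+N+L)=0$. The coefficient of $u^2$ gives $s^2+x^2+e_1+e_2+e_3=\kappa+2$. Also $\chi_2\leq e_1e_2$, $\chi_3\leq e_2e_3$ and $\chi\leq e_1e_3$. So all coefficients of $\phi$ are $O((\beta+\kappa)^3)$, hence smaller than $L$. By ($*$) we get $\phi(u,w,w+L)=0$, and then $\phi=0$ by ($*$) again.

Thus $s=0$, $x^2+e_2=\kappa$, $e_1+e_3=2$ and $e_1e_3=1+\chi$. It follows that $e_1=e_3=1$ and $\chi=0$. So $A_1,B_1,A_3,B_3$ are singletons, $o_2o_3=0$, and
$$\beta=\chi_2+\chi_3=o_2|B_2|+o_3|A_2|.$$
Since $\beta\geq1$, exactly one of $o_2,o_3$ is $1$. Then one of $A_2,B_2$ has $\beta$ elements and the other is non-empty. Hence $e_2=\beta y$ with $y\geq1$.
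\end{proof}

\section{Flag spheres with many edges}\label{sec:dense}

Let $\Delta$ be a flag homology $(2m-1)$-sphere. Its links are induced subcomplexes and are flag homology spheres. Each \emph{ridge}, that is, each face with $2m-1$ vertices, lies in exactly two facets. The link of a face with $2m-2$ vertices is an induced cycle of length at least $4$. Since homology spheres are strongly connected pseudomanifolds, none of them properly contains another one of the same dimension.

We sort the vertices by their adjacency to one facet, as is also done in \cite{Ath,Zheng}.

\begin{definition}
A \emph{frame} of $\Delta$ is a sequence of edges $F_1,\dots,F_m$ whose union is a facet. The \emph{type} $S(v)$ of a vertex $v$ is the non-empty set of those $j\in[m]$ for which $v\notin\lk(F_j)$. A vertex with $|S(v)|\geq2$ is \emph{extra}, and the \emph{weight} of the frame is $\sum_v(|S(v)|-1)$. For $S\subseteq[m]$ we put $\Delta_S=\lk(\bigcup_{j\notin S}F_j)$ and $C_j=\Delta_{\{j\}}$.
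\end{definition}

Thus $\Delta_S$ is the $(2|S|-1)$-sphere induced on the vertices whose type is contained in $S$. The types of these vertices form a hypergraph on $S$. If its components are $S_1,S_2,\dots$, then
\begin{equation}\label{eq:join}
\Delta_S=\Delta_{S_1}*\Delta_{S_2}*\cdots,
\end{equation}
because the left side is contained in the right side and has the same dimension. For $S=[m]$, the number of components is at least $m$ minus the weight. So Theorem \ref{thm:gap} follows from the next result.

\begin{proposition}\label{prop:frame}
Fix $m\geq2$ and $C,\varepsilon>0$. If $\Delta$ has $n$ vertices, $n$ is large enough, and $G_\Delta$ has defect $D\leq Cn$, then $\Delta$ has a frame of weight at most $mD/n+\varepsilon$.
\end{proposition}

\begin{proof}
It suffices to consider a sequence of such spheres with $n\to\infty$. By the Dehn--Sommerville equations, $\Delta$ has $O(n^m)$ faces and each vertex lies in $O(n^{m-1})$ faces.
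\medskip

\emph{Step 1: a partition.} This step follows \cite{AH2}. Choose a partition $V_1,\dots,V_m$ of the vertices that minimizes the number $X'$ of edges inside the parts. Let $M(v)$ be the set of non-neighbors of $v$ outside its own part, and let $X=\frac12\sum_v|M(v)|$. Then
\begin{equation}\label{eq:X}
X\leq D+X'-n.
\end{equation}
The graph of $\Delta$ has $o(n^{m+1})$ cliques of size $m+1$. So the removal lemma \cite{EFR} and the Erd\H os--Simonovits stability theorem \cite{Sim} give $X'=o(n^2)$. Hence $X=o(n^2)$ and $|V_j|=n/m+o(n)$.

Every vertex has $o(n)$ neighbors in its own part, uniformly. Indeed, a vertex with $\eta n$ neighbors in its own part has as many in every part, by minimality. It then lies in at least $(\eta n)^m-Xn^{m-2}$ faces, which is too many.
\medskip

\emph{Step 2: the parts are almost cycles.} Call $v$ \emph{good} if $|M(v)|\leq n/(8m^2)$. All but $o(n)$ vertices are good. A ridge of good vertices meets every part, since otherwise it would lie in more than two facets. So a facet of good vertices has exactly two vertices in each part.

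There are $\Omega(n^m)$ cliques of size $m$, and hence $\Omega(n^m)$ facets. Only $o(n^m)$ of them contain a vertex that is not good. The sum of $\sum_{v\in\sigma}|M(v)|$ over all facets $\sigma$ is $O(Xn^{m-1})$. Therefore some facet $\sigma$ of good vertices has $\sum_{v\in\sigma}|M(v)|=O(X/n)$.

Let $Z_j$ be the induced cycle $\lk(\sigma\setminus V_j)$, and let $V_j'$ be the set of vertices of $V_j$ that are not on $Z_j$. Then $|V'_j|=O(X/n)$. By Step 1, $V_j$ spans at most $|V_j|+o(n)|V_j'|$ edges, so $X'\leq n+o(X)$. Now \eqref{eq:X} gives
$$X=O(n),\qquad X\leq D+o(n),\qquad |V'_j|=O(1).$$

\emph{Step 3: regular vertices.} Fix a large integer $q$, and call $v$ \emph{light} if $|M(v)|\leq q$. We claim that only $O(1)$ light vertices $b\in V_j$ lie in a facet that has no other vertex in $V_j$. Otherwise, by the sunflower lemma \cite{ER}, there are $2m+2$ such vertices $b_0,\dots,b_{2m+1}$ whose sets $M(b_i)$, which may coincide, all have the same pairwise intersection. Let $\rho\cup\{b_0\}$ be a facet with $\rho\cap V_j=\emptyset$. The ridge $\rho$ avoids $M(b_0)$, so each of its $2m-1$ vertices lies in at most one $M(b_i)$. Thus three of the $b_i$ extend $\rho$ to a facet, a contradiction.

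Call $b\in V_j$ \emph{regular} if it is light, is not one of these $O(1)$ vertices, is not in $V'_j$, and has no neighbor in $V'_j$. Only $o(n)$ light vertices are not regular. Let $b$ be regular, and let $b^-,b^+$ be its neighbors on $Z_j$. Every facet through $b$ has exactly one more vertex in $V_j$, which is $b^-$ or $b^+$. The ridge obtained by deleting this vertex must then also form a facet with the other one. Hence $b^-,b^+\in V_j$ and $M(b^\pm)\subseteq M(b)$.

A \emph{run} is a component of the subgraph of $Z_j$ induced by the regular vertices of $V_j$. By the last paragraph, $M$ is constant on each run, and a vertex of $Z_j$ next to a run is light but not regular. So there are $o(n)$ runs.
\medskip

\emph{Step 4: the frame.} Let $T_j$ be the union of the runs in $V_j$ with more than $q$ vertices. Then $|T_j|\geq n/m-2X/q-o(n)$. For $i\neq j$, every vertex of $T_i$ is adjacent to every vertex of $T_j$, since otherwise a light vertex would miss a whole run of $T_j$. Hence
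$$\sum_j\sum_{b\in T_j}|M(b)|\leq X.$$
Choose $b_j\in T_j$ with $|M(b_j)|$ minimal, and an edge $F_j$ in the run of $b_j$. These edges form a frame. A vertex $v\in V_i$ has $S(v)\subseteq\{i\}\cup\{j:v\in M(b_j)\}$. So the weight is at most
$$\sum_j|M(b_j)|\leq\frac{D+o(n)}{n/m-2X/q-o(n)}.$$
Since $D$ and $X$ are $O(n)$, this is at most $mD/n+\varepsilon$ when $q$ and then $n$ are large.
\end{proof}

\begin{remark}
Let $r\leq m-2$. In a join of $m$ long cycles of equal length, subdivide $r+1$ disjoint edges, the $j$th of which joins the $j$th cycle to the next one. By \eqref{eq:sub} the defect is $(r+1)n/m+O(1)$. The complement of the graph has only $m-r-1$ components. So Theorem \ref{thm:gap} is sharp.
\end{remark}

\section{$\gamma$-vectors of flag spheres of dimension $7$}\label{sec:flag}

In this section we prove that (i) and (ii) of Theorem \ref{thm:exact} are equivalent. For a path $I$, we write $\mathring I$ for its set of inner vertices.

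\begin{lemma}\label{lem:rect}
Suppose that the vertices of a flag homology $3$-sphere are partitioned into two induced cycles $C,C'$ and one more vertex $z$. Then the neighbors of $z$ induce paths $I\subset C$ and $I'\subset C'$, each with an inner vertex. The non-adjacent pairs in $C\times C'$ are exactly those in $\mathring I\times\mathring I'$.
\end{lemma}

\begin{proof}
Let $I$ and $I'$ be the subgraphs induced by the neighbors of $z$. The link of an edge $E$ of $C$ is a cycle with vertices in $C'\cup\{z\}$. It equals $C'$ unless $E\subseteq I$. The same holds with the roles of the two cycles exchanged. Thus, if $a\in C$ and $b\in C'$ are not adjacent, then both edges of $C$ at $a$ lie in $I$, and both edges of $C'$ at $b$ lie in $I'$.

Let $E\subseteq I$. Then $\lk(E)$ consists of $z$ and an induced path $Q\subset C'$, whose ends lie in $I'$ and whose inner vertices do not. The set $C'\setminus Q$ is non-empty, and each of its vertices misses an end of $E$. By the first paragraph, $I'$ is the path complementary to $Q$, and $\mathring I'=C'\setminus Q$. Any facet through $z$ contains an edge of $I$ or of $I'$. So, by symmetry, both $I$ and $I'$ are paths with an inner vertex.

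Finally, suppose that $a\in\mathring I$ and $b\in\mathring I'$ are adjacent. Then $\{z,a,b\}$ lies in a facet, whose fourth vertex $a'$ is in $I$, say. So $b\in\lk(\{a,a'\})$, contrary to the previous paragraph.
\end{proof}

\begin{proof}[Proof of the equivalence of (i) and (ii)]
Assume (i), and let $\UU$ be the pattern from Lemma \ref{lem:decode}. The join of $\Delta(\UU)$ with $m-4$ cycles of length $N+4$ is polytopal and satisfies (ii). Conversely, let $G_\Delta=w^{m-4}H$.
\medskip

\emph{Step 1: a tree of four cycles.} By \eqref{eq:H}, $\Delta$ has $mN+O(L)$ vertices and defect $3N+O(L^2)$. Proposition \ref{prop:frame} gives a frame of weight at most $3$. So each component $S$ of the hypergraph of types has at most four elements. By \eqref{eq:join} and the irreducibility of $H$, one of them has $|S|=4$ and $G_{\Delta_S}=H$. We may therefore assume that $m=4$ and that the hypergraph is connected, of weight $3$.

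Let $z$ be an extra vertex, of type $T$. It is the only extra vertex of $\Delta_T$, since a connected hypergraph on four points has weight at least $3$. If $|T|\geq3$, then \eqref{eq:join} gives $\Delta_{\{i,j\}}=C_i*C_j$ for all distinct $i,j\in T$. So $\Delta_T$ contains, and hence equals, the join of the cycles $C_j$ with $j\in T$. This is absurd, as $z\in\Delta_T$.

Thus there are three extra vertices $z_{ij}$, whose types $\{i,j\}$ are the edges of a tree $\mathcal T$ on $[4]$. If $\{i,j\}\notin\mathcal T$, then $\Delta_{\{i,j\}}=C_i*C_j$. If $\{i,j\}\in\mathcal T$, then Lemma \ref{lem:rect} describes $\Delta_{\{i,j\}}$ by two paths $I_{ij}\subset C_i$ and $I_{ji}\subset C_j$, which we call \emph{arcs}. Put
$$e_{ij}=(|\mathring I_{ij}|-1)(|\mathring I_{ji}|-1),\qquad c_j=|C_j|-4=N+d_j,\qquad W_j=u+c_j.$$
A \emph{far pair} is a non-adjacent pair $(z_{ij},v)$ with $v\in C_l$ and $l\notin\{i,j\}$. Let $\mu_S$ be the number of far pairs in $\Delta_S$, and $t_S$ the number of edges of $\Delta_S$ between extra vertices. Put $\mu=\mu_{[4]}$ and $t=t_{[4]}$. Counting vertices and edges, we get from \eqref{eq:gamma}
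\begin{equation}\label{eq:count}
\begin{split}
\gamma_1(\Delta_S)&=\sum_{j\in S}c_j+|\{z_{ij}\in\Delta_S\}|,\\
\gamma_2(\Delta_S)&=\sum_{\{i,j\}\subseteq S}c_ic_j+\sum_{z_{ij}\in\Delta_S}\Big(\sum_{l\in S\setminus\{i,j\}}c_l-e_{ij}\Big)-\mu_S+t_S.
\end{split}
\end{equation}
For $S=[4]$, comparison with \eqref{eq:H} gives $\sum d_j=2L$ and
\begin{equation}\label{eq:q2}
q_2=\omega(d)+\ell_{\mathcal T}(d)-3N-\sum e_{ij}-\mu+t,
\end{equation}
where $\ell_{\mathcal T}(d)=\sum_j(3-\deg_{\mathcal T}j)d_j$. Since $\omega(d)=2L^2-\frac12\sum d_j^2$, it follows that $d_j=O(L)$, $e_{ij}=O(L^2)$ and $\mu=O(L^2)$.
\medskip

\emph{Step 2: an expansion with small coefficients.} For $T\subseteq[4]$ define
$$R_T=\sum_{S\subseteq T}(-1)^{|T\setminus S|}G_{\Delta_S}\prod_{j\in T\setminus S}W_j,\quad\text{so that}\quad G_{\Delta_S}=\sum_{T\subseteq S}R_T\prod_{j\in S\setminus T}W_j.$$
We claim that the coefficients of each $R_T$ are $O(L^8)$.

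Call $b\in C_j\setminus F_j$ \emph{removable} if $|C_j|\geq5$ and none of $b$ and its two neighbors $b^\pm$ on $C_j$ is an end of an arc, lies on an arc $I_{ji}$ with $e_{ij}>0$, or belongs to a far pair. Then $b^-,b,b^+$ have the same neighbors outside $C_j$. Deleting $b$ and joining $b^-$ to $b^+$ gives a flag complex $\Delta'$ of which $\Delta$ is an edge subdivision. So $\Delta'$ is a homology sphere, with the same frame and the same $\mathcal T$, $e_{ij}$ and $\mu$.

Let $E=\{b,b^+\}$ and $j\in S$. We show that $\lk_{\Delta_S}(E)\cong\Delta_{S\setminus\{j\}}$. Let $S_1,S_2,\dots$ be the components of the forest that $\mathcal T$ induces on $S\setminus\{j\}$, and let $\Sigma_a$ be the link of $E$ in $\Delta_{S_a\cup\{j\}}$. The vertex sets of the $\Sigma_a$ partition that of $\lk_{\Delta_S}(E)$. Comparing dimensions, we see that $\lk_{\Delta_S}(E)$ is their join.

Now $\Sigma_a=\Delta_{S_a}$, unless $j$ has a neighbor $i\in S_a$ in $\mathcal T$ and $E\subseteq I_{ji}$. In that case $e_{ij}=0$ and $|\mathring I_{ji}|\geq3$, so $\mathring I_{ij}$ is a single vertex $v$. Then $\Sigma_a$ with $z_{ij}$ deleted equals $\Delta_{S_a}$ with $v$ deleted. The links of $z_{ij}$ and of $v$ are both generated by the ridges that lie in exactly one facet of this common subcomplex. So again $\Sigma_a\cong\Delta_{S_a}$, and the assertion follows from \eqref{eq:join}.

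By \eqref{eq:sub}, passing from $\Delta$ to $\Delta'$ decreases $G_{\Delta_S}$ by $G_{\Delta_{S\setminus\{j\}}}$ for each $S\ni j$. It also decreases $W_j$ by $1$, so no $R_T$ changes. Repeat this until no vertex is removable. Then $O(L^2)$ vertices remain, and the claim follows.
\medskip

\emph{Step 3: the tree is a path.} By \eqref{eq:count}, $R_\emptyset=1$ and $R_{\{j\}}=0$, while $R_{\{i,j\}}$ is $u-e_{ij}$ for edges of $\mathcal T$ and $0$ otherwise. If $|T|=3$, then $R_T=(t_T-\mu_T)u+\text{const}$. Finally, $\deg R_{[4]}\leq2$, and its coefficient of $u^2$ counts the adjacent pairs of extra vertices with disjoint types.

By Step 2 and ($*$), the equation
$$\sum_TR_T(u)\prod_{j\notin T}(w+d_j)=H,\qquad\text{with }p=w+L,$$
is an identity in independent variables $u$ and $w$. The coefficient of $u^2$ on the right is $1$. So $\mathcal T$ is a path, which we label $1,2,3,4$, and $z_{12}$ is adjacent to $z_{34}$. In particular $\ell_{\mathcal T}=\ell$. The coefficient of $uw$ gives
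$$\ell(d)+(t-1)-\mu=4L+2,$$
that is, $\ell(d)=4L+(3-t)+\mu\geq4L$. By \eqref{eq:q2}, Lemma \ref{lem:rigid} applies. Hence $t=3$, $\mu=0$, $c_1+c_4=2N+2L$ and $c_2+c_3=2N$.
\medskip

\emph{Step 4: $\Delta$ comes from a pattern.} Take edges $E_1\subseteq I_{12}$ and $E_3\subseteq I_{32}$. The link of the face $E_1\cup E_3\cup F_4$ is a cycle with vertex set
$$\{z_{12},z_{23}\}\cup\big(C_2\setminus(\mathring I_{21}\cup\mathring I_{23})\big).$$
On it, $z_{12}$ and $z_{23}$ are adjacent, so each of them has exactly one further neighbor. Thus exactly one end of each of $I_{21}$ and $I_{23}$ is an inner vertex of the other. Neither arc contains the edge $F_2$. So their ends can be named $\bar a_2,b_2,a_2,\bar b_2$ in cyclic order, in such a way that $I_{21}$ runs from $\bar a_2$ through $b_2$ to $a_2$, and $I_{23}$ runs from $b_2$ through $a_2$ to $\bar b_2$. The same argument applies to $C_3$.

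On $C_1$, let $b_1,\bar b_1$ be the ends of $I_{12}$, and choose $a_1\in\mathring I_{12}$ and $\bar a_1\notin I_{12}$. Make the symmetric choices on $C_4$. Let $U_j$ consist of the unnamed vertices of $C_j$, and put $A_j=\mathring I_{j,j+1}\setminus\{a_j\}$ and $B_j=\mathring I_{j+1,j}\setminus\{b_{j+1}\}$. Then $\Delta$ has the same graph as $\Delta(\UU)$. So $G_\UU=H$ by Proposition \ref{prop:sphere}, and Lemma \ref{lem:decode} gives (i).
\end{proof}

\section{$\dd$-vectors of Gorenstein* posets of rank $9$}\label{sec:poset}

Let $P$ be a Gorenstein* poset of rank $n+1$. For $T\subseteq[n-1]$, let $\alpha_T$ be the coefficient in $\Phi_P$ of the monomial whose letters $\dd$ occupy the positions $j,j+1$ for $j\in T$. It is $0$ if there is no such monomial. We write $\alpha_j=\alpha_{\{j\}}$ and $\alpha_0=\alpha_n=0$. The flag $h$-numbers are
\begin{equation}\label{eq:h}
h_S=\sum_{T\subseteq\partial S}\alpha_T,\qquad \partial S=\{j\in[n-1]:|S\cap\{j,j+1\}|=1\}.
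\end{equation}
In particular $h_{[j]}=1+\alpha_j$, and there are $2+\alpha_{j-1}+\alpha_j$ elements of rank $j$. By \cite[Proposition 4.4]{MN1}, $\alpha_{\{i,j\}}\leq\alpha_i\alpha_j$. Hence
\begin{equation}\label{eq:turan}
\delta_1^2-2\delta_2\geq\sum_j\alpha_j^2+2\sum_j\alpha_j\alpha_{j+1}.
\end{equation}
The join of posets, which places one poset above the other, satisfies $\Phi_{P*Q}=\Phi_P\Phi_Q$ \cite[Lemma 1.1]{St1}.

A poset that is Gorenstein* over some field is Gorenstein* over $\QQ$. We use its rational cellular chain complex, in which the incidence numbers of covers are $\pm1$; see \cite{Karu}. For $1\leq j<n$, the space $\mathcal Z_j$ of cycles on the elements of rank $j$ has dimension $h_{[j]}=1+\alpha_j$. It is spanned by the boundaries $\partial x$ of the elements $x$ of rank $j+1$. The cycles supported below such an $x$ are the multiples of $\partial x$.

The next lemma extends to all ranks the arguments of \cite[Proposition 4.6]{MN1} and \cite[Lemma 3.4]{MN2}.

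\begin{lemma}\label{lem:labels}
Let $1\leq j<n$.
\begin{itemize}
\item[(1)] If $\alpha_j=0$, then $P$ is a join of Gorenstein* posets of ranks $j+1$ and $n-j+1$.
\item[(2)] If $\alpha_j=1$, then the elements of ranks $j$ and $j+1$ can be labeled $1,2,3$, using all labels in both ranks, so that an element $a$ of rank $j$ lies below an element $x$ of rank $j+1$ if and only if their labels differ.
\end{itemize}
\end{lemma}

\begin{proof}
(1) All the $\partial x$ have the same support. So every $a$ of rank $j$ lies below every $x$ of rank $j+1$, and $P=[\hat0,x]*[a,\hat1]$.

(2) Let $\lambda_a$ be the non-zero functional on the plane $\mathcal Z_j$ that takes the coefficient of $a$. Then $\lambda_a(\partial x)$ is $\pm1$ if $a<x$, and $0$ otherwise. Since $\dim\mathcal Z_j=2$, no $x$ lies above all $a$. By the same argument in the dual poset, no $a$ lies below all $x$. So the lines $\QQ\,\partial x$ and the lines $\ker\lambda_a$ form the same set of $r\geq2$ lines. Label each element by its line.

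If $r=2$, then the elements of ranks $j$ and $j+1$ form a disconnected poset. This is impossible, because rank selections of $P$ are Cohen--Macaulay \cite[III, Theorem 4.5]{St2}. Let $\zeta,\zeta'$ be boundaries on two different lines. Evaluating the functionals that vanish on $\zeta$ or on $\zeta'$ shows that a boundary on any other line is $\pm\zeta\pm\zeta'$. The lines of $\zeta+\zeta'$ and $\zeta-\zeta'$ cannot both occur, since a $\lambda_a$ vanishing on the first vector is $\pm2$ on the second. Thus $r=3$.
\end{proof}

In case (2), we call an element of rank $j+2$ \emph{full} if it covers elements with different labels. It then lies above all elements of rank $j$. Otherwise all elements that it covers have the same label $s$, its \emph{lower label}, and it lies above exactly those elements of rank $j$ whose label is not $s$.

\begin{lemma}\label{lem:full}
Suppose that $\alpha_j=1$ and that $x\in P$ has rank $j+3$. Then $x$ covers $0$ or $2$ full elements, and it covers $2$ if $x=\hat1$.
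\end{lemma}

\begin{proof}
For $b$ of rank $j+2$, the number $\alpha_j([\hat0,b])$ is $1$ if $b$ is full and $0$ otherwise. Take all other invariants in $[\hat0,x]$. Summing over the elements $b$ covered by $x$, and using \eqref{eq:h}, we get
$$\sum_b\big(1+\alpha_j([\hat0,b])\big)=\sum_bh_{[j]}([\hat0,b])=h_{[j]}+h_{[j]\cup\{j+2\}}=2+2\alpha_j+\alpha_{j+1}.$$
There are $2+\alpha_{j+1}$ such elements $b$. So $2\alpha_j([\hat0,x])$ of them are full. Finally $\alpha_j([\hat0,x])\leq1$, because the cycle space of $[\hat0,x]$ is a subspace of $\mathcal Z_j$.
\end{proof}

The following identity is a form of the relation between the $\cd$-index and the sparse flag $k$-vector \cite{BER}.

\begin{lemma}\label{lem:even}
If $n=2m$, then $G_P=\sum_J(u-2)^{m-|J|}$, where $J$ runs over the chains, including the empty one, of elements of ranks $2,4,\dots,2m$.
\end{lemma}

\begin{proof}
The right side equals $\sum_Sh_S(u-1)^{m-|S|}$, summed over the subsets $S$ of $\{2,4,\dots,2m\}$. This is the value of $\Phi_P(\aaa+\bb,\aaa\bb+\bb\aaa)$ when we put $(\aaa,\bb)=(1,0)$ in odd positions and $(\aaa,\bb)=(u-1,1)$ in even positions. A letter $\cc$ then becomes $1$ or $u$, respectively. A letter $\dd$ becomes $1$ and occupies one even position.
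\end{proof}

Suppose now that $P$ has rank $9$ and $\alpha_2=\alpha_4=\alpha_6=1$. Let $Q_j$ be the set of elements of rank $2j$, for $1\leq j\leq4$. The elements of $Q_1,Q_2,Q_3$ have labels, and those of $Q_2,Q_3,Q_4$ are full or have lower labels. By Lemma \ref{lem:full}, $Q_4$ has two full elements. In $Q_2$ and in $Q_3$, any two labels together carry $0$ or $2$ full elements. So the numbers of full elements with the three labels are, up to order,
\begin{equation}\label{eq:dist}
(0,0,0),\quad(2,0,0)\quad\text{or}\quad(1,1,1).
\end{equation}
We call $P$ \emph{standard} if the last case holds in both $Q_2$ and $Q_3$. In that case let $Q_j^0$ be the set of full elements of $Q_j$ for $j\geq2$, let $Q_1^0\subseteq Q_1$ contain one element with each label, and put $U_j=Q_j\setminus Q_j^0$. Then $|U_j|=\alpha_{2j-1}$.

\begin{lemma}\label{lem:standard}
Let $P$ be standard. If the incomparable pairs in $U_j\times U_{j+1}$ form a product $A_j\times B_j$ for $j=1,2,3$, then $G_P=G_\UU$. Every pattern arises in this way.
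\end{lemma}

\begin{proof}
For $j=2,3$, each element of $Q_{j+1}$ lies above a full element of $Q_j$. So elements of non-consecutive layers $Q_i$ are comparable, and the chains in $\bigcup U_j$ are the admissible sets. Group the chains in Lemma \ref{lem:even} by their intersection $J$ with $\bigcup U_j$. In each layer $Q_j$ not met by $J$, we may independently add nothing, with weight $u-2$, or add an element of $Q_j^0$ compatible with $J$. There are three such elements if $j\leq3$ and $J\cap U_{j+1}=\emptyset$, and two otherwise. This gives $G_\UU$.

For the second statement we use unzipping \cite[Section 2]{MN2}, the inverse of Reading's zipping \cite{Reading}. Unzipping a cover $y<x$ replaces it by the covers $y<x'$, $y'<x'$ and $y'<x$, where the new element $x'$ has the upper covers of $x$ and the new element $y'$ has the lower covers of $y$. It preserves the Gorenstein* property and adds $\Phi_{[\hat0,y]}\,\dd\,\Phi_{[x,\hat1]}$ to the $\cd$-index.

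Start with the join of a Boolean algebra of rank $2$, three face posets of a triangle, and another Boolean algebra of rank $2$. Its $\cd$-index is $\cc(\cc^2+\dd)^3\cc$, and it is standard. Given a pattern $\UU$, unzip one cover $y<x$ for each $v\in U_j$. Here $x$ is the original element of rank $2j$ with label $1$ if $v\in A_j$, and with label $2$ otherwise. The element $y$ has label $1$ if $v\in B_{j-1}$, and label $3$ otherwise. Labels are ignored in ranks $1$ and $8$.

Give $x'$ and $y'$ the labels of $x$ and $y$, and identify $x'$ with $v$. The numbers $\alpha_2,\alpha_4,\alpha_6$ do not change, $x$ still covers elements with all labels, and the lower label of $x'$ is the label of $y$. The final poset is therefore standard, with incomparable pairs $A_j\times B_j$.
\end{proof}

A \emph{transversal triple} consists of elements from three different layers $Q_j$. Let $Y$ be the sum, over all transversal triples with $i\geq2$ incomparable pairs, of $i-1$. Let $X_{ij}$ be the number of incomparable pairs in $Q_i\times Q_j$.

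\begin{proposition}\label{prop:poset}
Let $m\geq4$, $L\geq K$ and $N\geq L^K$. Let $H'=w^4+q_1w^3+q_2w^2+q_3w+q_4$, where $w=u+N$, be an irreducible integer polynomial with $|q_1|\leq3L$ and $|q_2+3N|\leq7L^2$. Suppose that $w^{m-4}H'$ is realized by a Gorenstein* poset of rank $2m+1$. Then $H'=G_P$ for a Gorenstein* poset $P$ of rank $9$ with $\alpha_2=\alpha_4=\alpha_6=1$. Writing $\alpha_{2j-1}=N+d_j$, we have $d_j=O(L)$, $X_{j,j+1}=N+O(L^2)$ and
\begin{gather*}
q_1=\textstyle\sum d_j+3,\qquad q_2\leq\omega(d)+\ell(d)+3-3N,\\
q_3=-(\ell(d)+4)N+Y+O(L^3).
\end{gather*}
\end{proposition}

\begin{proof}
The given poset has $\delta_1=mN+O(L)$ and defect $D=3N+O(L^2)$. With $s_i=\alpha_{2i-2}+\alpha_{2i-1}$, inequality \eqref{eq:turan} reads
$$D\geq\frac12\sum_{i=1}^m\Big(s_i-\frac{\delta_1}m\Big)^2+\sum_{i=1}^{m-1}\alpha_{2i-1}\alpha_{2i}.$$
So $s_i=N+O(\sqrt N)$. Starting from $\alpha_1=s_1$, we find successively that $\alpha_{2i}\leq3$ and $\alpha_{2i+1}=N+O(\sqrt N)$. It follows that $\sum\alpha_{2i}\leq3$. Split the poset by Lemma \ref{lem:labels}(1) at every even $j$ with $\alpha_j=0$. All factors have odd rank at most $9$. Since $H'$ is irreducible, one factor $P$ has rank $9$ and $G_P=H'$, and then its $\alpha_2,\alpha_4,\alpha_6$ equal $1$.

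The formula for $q_1$ is immediate. The bound on $q_2$ is the inequality $\delta_2\leq\sum_{j\geq i+2}\alpha_i\alpha_j$, and it implies $d_j=O(L)$.

Put $d_j^*=|Q_j|-2-N$, which is $d_j+1$ for $j\leq3$ and $d_4$ for $j=4$. Lemma \ref{lem:even} and inclusion-exclusion over incomparable pairs give
$$G_P=\prod_l(w+d^*_l)-\sum_{i<j}X_{ij}\prod_{l\neq i,j}(w+d^*_l)+Yw+\text{const}.$$
Hence $\sum X_{ij}=3N+O(L^2)$. By \eqref{eq:dist}, $Q_{j+1}$ has at most three full elements, so $X_{j,j+1}\geq N-O(L)$. Therefore $X_{j,j+1}=N+O(L^2)$, and the other $X_{ij}$ are $O(L^2)$. The coefficient of $w$ now gives the formula for $q_3$.
\end{proof}

\begin{proof}[Proof of the equivalence of (i) and (iii)]
Assume (i). Lemmas \ref{lem:decode} and \ref{lem:standard} give a poset $P$ with $G_P=H$. Its join with $m-4$ face posets of an $(N+2)$-gon satisfies (iii).

Assume (iii), and apply Proposition \ref{prop:poset} to $H$. By \eqref{eq:H}, $\sum d_j=2L$ and
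$$0\leq Y=(\ell(d)-4L)N+O(L^3).$$
So $\ell(d)\geq4L$, and Lemma \ref{lem:rigid} gives $\ell(d)=4L$. Thus $Y=O(L^3)$.

Fix $j\leq3$. Let $a_s\geq1$ be the number of elements of $Q_j$ with label $s$, and $b_s$ the number of elements of $Q_{j+1}$ with lower label $s$. Then $\sum b_s=N+O(L)$ and $\sum a_sb_s=X_{j,j+1}$, so
$$\sum_s(a_s-1)b_s=O(L^2).$$
Some label $s$ has $b_s\geq N/4$, and therefore $a_s=1$. Some other label $s'$ has $a_{s'}\geq N/4$, and therefore $b_{s'}=0$.

If $j\geq2$, then the unique element of $Q_j$ with label $s$ is full. Otherwise it would be incomparable to an element of $Q_{j-1}$ and to $b_s$ elements of $Q_{j+1}$, which would give $Y\geq N/4$. By \eqref{eq:dist}, $P$ is standard. No element of $U_j$ has label $s$, and no element of $U_{j+1}$ has lower label $s'$. So all incomparable pairs in $U_j\times U_{j+1}$ come from the third label, and they form a product. Lemmas \ref{lem:standard} and \ref{lem:decode} now give (i).
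\end{proof}

\section{Proofs of Theorems \ref{thm:hard} and \ref{thm:differ}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Manders and Adleman \cite{MA} proved that it is NP-complete to decide, for positive integers $a,b,c$, whether $x^2\equiv a\pmod b$ has a solution with $0\leq x\leq c$. Let $\beta=b$, and let $\kappa$ be the least integer greater than $c^2$ that is congruent to $a$ modulo $b$. Then the congruence has such a solution if and only if (i) of Theorem \ref{thm:exact} holds.

Let $k=2m-1$, and take the least $L$, and then the least $N$, allowed in Theorem \ref{thm:exact}. As $m$ and $K$ are fixed, we can compute $w^{m-4}H$ in polynomial time. The same holds for the $f$-vectors of a sphere $\Delta$ and of an order complex $\sd(P)$ with $G_\Delta=G_P=w^{m-4}H$. Theorem \ref{thm:exact} completes the reduction in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:differ}]
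Let $C_1,C_2,C_3$ be cycles of lengths $c_j+4$, and let $\Sigma$ be a $0$-sphere or a cycle of length $c_0+4$. Choose vertices $a\in\Sigma$ and $v_j\in C_j$. In $\Sigma*C_1*C_2*C_3$, subdivide the edges $\{a,v_1\}$, $\{a,v_2\}$, $\{a,v_3\}$ one after another. Each step only renames a vertex in the link of $a$. So the link of $\{a,v_j\}$ is a join of the other two cycles with one or two $0$-spheres. Put $\pi=\prod_{j=1}^3(u+c_j)$. By \eqref{eq:sub}, we obtain a flag $6$-sphere with $G=\pi+\pi'$, or a flag $7$-sphere with $G=(u+c_0)\pi+u\pi'$. Joining with cycles of length $N+4$ multiplies $G$ by powers of $w=u+N$.
\medskip

\emph{Case 1: $k=2m\geq6$.} Take $(c_1,c_2,c_3)=(N-1,N,N+1)$ with $N$ large. We get a flag $k$-sphere with
$$G=w^{m-3}(w^3+3w^2-w-1).$$
The cubic factor is irreducible, and the defect is $O(1)$. Suppose that $G=G_P$, where $P$ has rank $2m+2$. With $s_i=\alpha_{2i-1}+\alpha_{2i}$, inequality \eqref{eq:turan} gives
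$$\frac12\sum_{i=1}^m\Big(s_i-\frac{\delta_1}m\Big)^2+\sum_{i=1}^{m-1}\alpha_{2i}\alpha_{2i+1}=O(1).$$
If $\alpha_{2i},\dots,\alpha_{2i+3}$ were all positive, then $s_{i+1}$ would be $O(1)$, whereas $s_{i+1}=N+O(1)$. So no five consecutive $\alpha_j$ are positive. By Lemma \ref{lem:labels}(1), $P$ is a join of posets of rank at most $6$. Then $G_P$ is a product of integer polynomials of degree at most $2$, a contradiction.
\medskip

\emph{Case 2: $k=2m-1\geq7$.} Fix $L\geq K$, and take
$$(c_0,c_1,c_2,c_3)=(N-3L,\ N+L-1,\ N+L,\ N+L+1).$$
We get a flag $k$-sphere with $G=w^{m-4}H'$, where
$$H'=(w-3L)\pi+(w-N)\pi',\qquad \pi=(w+L)^3-(w+L).$$
As a polynomial in $w$ and $N$, $H'$ is linear in $N$ with coprime coefficients, so it is irreducible. By Hilbert's irreducibility theorem, we can choose an integer $N\geq L^K$ for which it is irreducible in $w$. Its coefficients satisfy
$$q_1=3,\qquad q_2=-6L^2+6L-1-3N,\qquad q_3=-6LN+O(L^3).$$

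Suppose that $G$ is realized by a Gorenstein* poset of rank $2m+1$, and apply Proposition \ref{prop:poset}. Then $\sum d_j=0$, and the formula for $q_3$ gives $\ell(d)\geq6L-4$. Moreover $\ell(d)=\frac12(d_1-d_2-d_3+d_4)$, so $\ell(d)^2\leq\sum d_j^2=-2\omega(d)$. The bound on $q_2$ therefore gives
$$\tfrac12\ell(d)^2-\ell(d)\leq6L^2-6L+4.$$
This is incompatible with $\ell(d)\geq6L-4$ when $L\geq2$.
\end{proof}

\section{Questions}\label{sec:Q}

The spheres of Theorem \ref{thm:exact} have odd dimension, and our reduction needs four cycles. In even dimension, the examples in Case 1 above show that a flag sphere with bounded defect can have an irreducible factor of degree greater than $2$. So the argument of Section \ref{sec:flag} does not carry over.

\begin{question}
Can membership in $\Lambda_5$ or in $\mathcal D_5$ be decided in polynomial time? Is membership in $\Lambda_k$ and $\mathcal D_k$ NP-hard for large even $k$?
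\end{question}

Theorem \ref{thm:differ} leaves the following parts of \cite[Question 5.3]{MN2} open. For the vectors of Theorem \ref{thm:exact}, membership in $\Lambda_k$ and membership in $\mathcal D_k$ are equivalent, although both are NP-hard to decide.

\begin{question}
Is $\mathcal D_k\subseteq\Lambda_k$ for all $k$? Is $\mathcal D_5=\Lambda_5$?
\end{question}

\end{document}
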